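\documentclass[a4paper,oneside]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\par\medskip}

\newcommand{\spann}{\operatorname{span}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\jinf}{J^{\infty}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{{\bf Differential constraints for analytic evolution PDEs:\\ a Frobenius theorem without characteristics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

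\begin{abstract}
The existence of a common differential constraint for a family of real analytic evolution PDEs is characterized, in any order and any number of variables. A constraint exists if and only if the Lie algebra generated by the family has finite rank at some infinite jet. No characteristic flows and no solvability of Cauchy problems are assumed. A necessary and sufficient condition for a constraint to contain a prescribed submanifold is also obtained, extending the sufficient condition of De Vecchi and Morando. Examples show that neither analyticity nor the passage to a nearby jet can be avoided.
\end{abstract}

\section{Introduction}

A differential constraint reduces an evolution partial differential equation (PDE) to ordinary differential equations (ODEs) for the parameters $y$ of an ansatz $u=K(x,y(t))$ (see, e.g., \cite{Olver}). In control theory and in the theory of stochastic PDEs one meets equations of the form
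\begin{equation}\label{eq}
\partial_t(u)=\sum_{i=1}^s c^i(t)F_i(x,u,u_{\sigma}),\qquad x\in M\subset\R^m,\quad u\in N\subset\R^n,
\end{equation}
and a single ansatz has to work for all the functions $c^i$. De Vecchi and Morando \cite{DM} identified such an ansatz with a finite dimensional submanifold of the jet space $\jinf(M,N)$ which is tangent to the total derivatives and to the evolution vector fields $V_{F_i}$. The whole Lie algebra $L$ generated by the $F_i$ is then tangent to it. Hence the dimension $r(p)$ of the space spanned by $L$ at a point $p$ of a constraint is finite.

For analytic vector fields on a finite dimensional manifold, Nagano's theorem \cite{Nagano} provides an invariant submanifold of dimension $r(p)$ through every point $p$. In $\jinf(M,N)$ the difficulty is that evolution vector fields usually have no flow. The main results of \cite{DM} (Theorems 5.5 and 5.7, applied to stochastic PDEs in \cite{DV}) start from a known finite dimensional submanifold $\cH$, to which $L$ is tangent modulo some elements $G_1,\dots,G_h$. These elements are required to span a subalgebra and to have strong characteristic flows with a common filtration. For scalar equations this forces them to be of order at most one. The Frobenius theorems available in function spaces also rely on flows, semiflows or a well-posedness condition (see \cite{BS,Eft,FT}).

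In this paper we show that, for real analytic $F_i$, finiteness of the rank is sufficient by itself. Theorem \ref{theorem_closure} states that, for every $d\geq0$,
\begin{equation}\label{closure}
\overline{\bigcup\{\cK:\ \cK\text{ is an analytic differential constraint},\ \dim\cK\leq m+d\}}=\{p:\ r(p)\leq d\}.
\end{equation}
In particular \eqref{eq} has a differential constraint if and only if $r$ is finite at one point, which may be the jet of a divergent series. When $L$ is finite dimensional, constraints pass exactly through all the finite jets outside one fixed analytic hypersurface (Theorem \ref{theorem_generic}).

We also determine when the constraint can be chosen to contain a given analytic $\cH$ as above. By Theorem \ref{theorem_given}, this happens if and only if \eqref{eq} has a local analytic solution with initial data in $\cH$ for every polynomial choice of the $c^i$. As a consequence, Theorem 5.7 of \cite{DM} holds without the subalgebra and filtration hypotheses, and it extends to all first order systems. These two hypotheses can be removed from the smooth result \cite[Theorem 5.5]{DM} as well.

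The natural stronger statements are false. There is a scalar analytic equation with $s=1$ which has no constraint over a certain point of $M$, and a smooth system with $s=1$ which has no constraint at all. Our results are local, and they provide convergent series rather than closed formulas.

Several ideas in the proofs have earlier sources. The formal construction is modelled on Nagano's theorem and on the realization of series of finite Lie rank \cite{Fliess} (see \cite{BLM} for recent work on convergent realizations). Control theory was used by Jakubczyk \cite{Jak} to pass from convergence along vector fields to convergence along their brackets. The approximation of formal solutions of PDEs by analytic ones goes back, in the complex case, to Riquier, Ritt and Malgrange \cite{Riquier,Ritt,Malgrange}.

The plan is the following. Section \ref{section_prel} fixes the notation. In Section \ref{section_rank} we introduce the rank condition and solve the problem formally. The main theorems are proved in Section \ref{section_building}, and Section \ref{section_examples} contains an application and the counterexamples. The two results on real analytic systems that we need are proved in the Appendix.

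\section{Preliminaries}\label{section_prel}

Let $M\subset\R^m$ and $N\subset\R^n$ be connected open sets, with $m,n\geq1$. The space $\jinf=\jinf(M,N)$ has coordinates $x^i,u^j_{\sigma}$, projections $\pi_k$ onto the finite jet spaces $J^k$, and the inverse limit topology. Analytic always means real analytic, and $\cA$ is the algebra of functions which are analytic on some $J^k$. The total derivatives $D_i$ span the Cartan distribution $\cC$. Each $G\in\cA^n$ defines the evolution vector field
$$V_G=\sum_{j,\sigma}D^{\sigma}(G^j)\partial_{u^j_{\sigma}},$$
which commutes with the $D_i$, and $[G,G']$ is defined by $V_{[G,G']}=[V_G,V_{G'}]$. Unless otherwise stated we assume that $F_1,\dots,F_s\in\cA^n$. The real Lie algebra that they generate is denoted by $L$.

Let $K(x,y)$ be a smooth function or a formal power series, with values in $N$ and with parameters $y\in\R^d$. Its lift is $R^K=(x,(\partial_x^{\sigma}K)_{\sigma})$, and we write $f[K]=f\circ R^K$. We call $K$ \emph{immersive} at $(x_0,y_0)$ if the Taylor series at $x_0$ of the $\partial_{y^j}K(\cdot,y_0)$ are linearly independent. For a smooth $K$ this means that, for large $k$, the map $\pi_k\circ R^K$ embeds a product $V\times B$ of small balls. Then $\cK=R^K(V\times B)$ is a \emph{canonical submanifold}, i.e. a submanifold tangent to $\cC$, of dimension $m+d$. It is called analytic if $K$ can be chosen analytic. Every finite dimensional canonical submanifold is locally of this form \cite[Section 3.2]{DM}, and we always use this description. We say that $\cK$ is a \emph{differential constraint} for \eqref{eq} if all the $V_{F_i}$ are tangent to it.

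The next lemma is the argument of \cite[Proposition 3.10]{DM}.

\begin{lemma}\label{lemma_x}
Let $W_0,\dots,W_q:V\times B\to\R^n$ be smooth, and suppose that the sequences $(\partial_x^{\sigma}W_j)_{\sigma}$, $1\leq j\leq q$, are linearly independent at each point. If $\partial_x^{\sigma}W_0=\sum_{j\geq1}\lambda^j\partial_x^{\sigma}W_j$ for all $\sigma$, then the functions $\lambda^j$ are smooth and do not depend on $x$.
\end{lemma}
\begin{proof}
Smoothness follows from Cramer's rule. Differentiating the identity for $\sigma$ and subtracting the one for $\sigma+1_i$ gives $\sum_j\partial_{x^i}(\lambda^j)\partial_x^{\sigma}W_j=0$ for all $\sigma$.
\end{proof}

Therefore $V_G$ is tangent to $\cK$ if and only if there is a vector field $\xi_G=\sum_j\xi_G^j(y)\partial_{y^j}$ such that
\begin{equation}\label{reduction}
G[K]=\xi_G(K).
\end{equation}
By the chain rule, \eqref{reduction} is equivalent to $(V_Gf)[K]=\xi_G(f[K])$ for all $f$. So the $G$ satisfying \eqref{reduction} form a Lie algebra, on which $G\mapsto\xi_G$ is a homomorphism. This remains true for immersive formal series $K$ and formal vector fields $\xi_G$. By Cramer's rule $\xi_G$ is unique, and it converges when $K$ does. We put $\xi_i=\xi_{F_i}$. If $\dot y=\sum_ic^i(t)\xi_i(y)$, then $K(x,y(t))$ solves \eqref{eq}.

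A \emph{characteristic flow} of $G$ is a local flow $\Phi_a$ on $\jinf$ of a vector field $V_G-\sum_ig^iD_i$. It preserves $\cC$ \cite[Theorem 7.1]{DM}. We call it smooth, or analytic, if each coordinate of $\Phi_a(q)$ is locally a smooth, or analytic, function of $a$ and of finitely many coordinates of $q$.

Besides the Cauchy--Kovalevskaya theorem, we use the following two classical results.

\begin{theorem}[Artin \cite{Artin}]\label{theorem_artin}
Let $g(z,Y)$ be a finite family of convergent real power series, and let $\hat Y(z)$ be a real formal solution of $g(z,Y)=0$ with $\hat Y(0)=0$. Then there are convergent real solutions agreeing with $\hat Y$ up to any prescribed order.
\end{theorem}

\begin{theorem}[Gabrielov \cite{Gab}, Eakin and Harris \cite{EH}]\label{theorem_EH}
Let $\psi:(\R^q,0)\to(\R^d,0)$ be an analytic germ whose Jacobian matrix has generic rank $d$. If $f$ is a formal power series and $f\circ\psi$ converges, then $f$ converges.
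\end{theorem}

\section{Differential constraints and the rank condition}\label{section_rank}

\subsection{The necessary condition}

\begin{definition}
For $p\in\jinf$ we put $L(p)=\{V_G(p):G\in L\}$ and $r(p)=\dim L(p)$. A finite dimensional canonical submanifold $\cH$ satisfies the \emph{rank condition} at $p\in\cH$ if there are $G_1,\dots,G_h\in L$ such that, for all $q\in\cH$ near $p$, the vectors $V_{G_j}(q)$ are independent modulo $T_q\cH$ and
\begin{equation}\label{rank}
L(q)\subset T_q\cH\oplus\spann\{V_{G_1}(q),\dots,V_{G_h}(q)\}.
\end{equation}
\end{definition}

This is the hypothesis of \cite[Theorem 5.7]{DM}, without the assumptions on the brackets and the characteristics of the $G_j$.

\begin{proposition}\label{proposition_necessary}
If $\cK$ is a smooth differential constraint of dimension $m+d$, then $r\leq d$ on $\cK$. Any canonical submanifold $\cH\subset\cK$ satisfies the rank condition on an open dense subset.
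\end{proposition}
\begin{proof}
For $q\in\cK$ the space $L(q)$ lies in the vertical part of $T_q\cK$, which has dimension $d$. On $\cH$ the integer $\dim(T_q\cH+L(q))$ is bounded and lower semicontinuous, so it is locally constant on an open dense set.
\end{proof}

\begin{remark}\label{remark_single}
If $\cH$ is the lift of a single analytic function $H(x)$, the rank condition at $p$ just says that $r(p)=h$ is finite. Indeed a linear relation among the vectors $V_G(p)$ is a relation among the Taylor series of the analytic functions $G[H]$, so it persists near $p$.
\end{remark}

\subsection{From the rank condition to a formal constraint}

Let $\cH$ be given by $H(x,b)$, with $b\in\R^{\ell}$, and translate the variables so that $p=R^H(0,0)$. By Lemma \ref{lemma_x}, the rank condition implies that the Taylor series of $H$ has the following properties.
\begin{itemize}
\item[(R1)] The $\ell+h$ series $\partial_{b^{\nu}}H(x,0)$ and $G_j[H](x,0)$ are linearly independent over $\R$.
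\item[(R2)] For every $G\in L$, the series $G[H]$ is a combination of the $\partial_{b^{\nu}}H$ and the $G_j[H]$ with coefficients in $\R[[b]]$.
\end{itemize}
The formal series $H(x)$ defined by an arbitrary point $p$ with $r(p)=h$ also has these properties, with $\ell=0$ and with the $V_{G_j}(p)$ forming a basis of $L(p)$.

\begin{theorem}\label{theorem_formal}
Let $H$ be a formal series satisfying (R1) and (R2), and put $y=(b,a)\in\R^{\ell+h}$. The series
\begin{equation}\label{series}
K(x,y)=\left(e^{a^1V_{G_1}}\cdots e^{a^hV_{G_h}}u\right)[H]
\end{equation}
is immersive, and it satisfies \eqref{reduction} for every $G\in L$, with a formal vector field $\xi_G$. For $a=0$ we have $K=H$ and $\xi_{G_j}=\partial_{a^j}$.
\end{theorem}
\begin{proof}
Let $E=e^{a^1V_{G_1}}\cdots e^{a^hV_{G_h}}$, acting on $\cA[[a]]$. This operator fixes $x$ and commutes with the $D_i$. By Taylor's formula it also commutes with substitution into analytic functions. Hence $f[K]=(Ef)[H]$ for all $f\in\cA$. Moreover
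$$EV_G=V_{G'}E,\qquad \partial_{a^j}E=V_{\tilde G_j}E,$$
where $G'=e^{a^1\ad G_1}\cdots e^{a^h\ad G_h}G$ and $\tilde G_j=e^{a^1\ad G_1}\cdots e^{a^{j-1}\ad G_{j-1}}G_j$ belong to $L[[a]]$. Define an $\R[[y]]$-linear operator on $\R[[x,y]]^n$ by
$$T(w)=\sum_{j,\sigma}\frac{\partial(Eu)}{\partial u^j_{\sigma}}[H]\,\partial_x^{\sigma}w^j.$$
The sum is finite in each degree in $a$. By the chain rule,
\begin{equation}\label{three}
G[K]=T(G'[H]),\qquad\partial_{a^j}K=T(\tilde G_j[H]),\qquad\partial_{b^{\nu}}K=T(\partial_{b^{\nu}}H).
\end{equation}
Let $Q$ be the $\R[[y]]$-module generated by the $\partial_{b^{\nu}}H$ and the $G_j[H]$. Applying (R2) to each coefficient in $a$, we get $G'[H]\in Q$ and $\tilde G_j[H]-G_j[H]\in\sum_ia^iQ$. So the $\partial_{b^{\nu}}H$ and the $\tilde G_j[H]$ are obtained from the generators of $Q$ by an invertible matrix, and $G'[H]$ is a combination of them. Applying $T$ and using \eqref{three}, we obtain \eqref{reduction}. The other assertions follow from (R1) and from $\partial_{a^j}K|_{a=0}=G_j[H]$.
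\end{proof}

\section{Building differential constraints without characteristics}\label{section_building}

The series \eqref{series} may diverge. We first decide when it converges, and then show that it can always be replaced by a convergent one at a nearby point.

\subsection{Constraints containing a given submanifold}

\begin{theorem}\label{theorem_given}
Let $\cH$ be an analytic canonical submanifold satisfying the rank condition at $p=R^H(0,0)$. The following statements are equivalent.
\begin{itemize}
\item[(a)] A neighborhood of $p$ in $\cH$ lies in an analytic differential constraint.
\item[(b)] The series \eqref{series} converges near the origin.
\item[(c)] For every choice of polynomials $c^i(t)$, equation \eqref{eq} has a solution $U(x,b,t)$, analytic near the origin, with $U(x,b,0)=H(x,b)$.
\item[(d)] For every $\lambda\in\R^h$, the equation $\partial_t(u)=\sum_j\lambda^jG_j$ has such a solution.
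\end{itemize}
In this case \eqref{series} defines a constraint of dimension $\dim\cH+h$, whose germ at $p$ is the smallest germ of analytic constraint containing that of $\cH$.
\end{theorem}

In (c) and (d) the domain of the solution may depend arbitrarily on $c$ and on $\lambda$.

\medskip
\begin{proof}
By Theorem \ref{theorem_formal}, (b) implies (a), with the stated dimension.

Assume (a), and let the constraint be given by $K'$, with vector fields $\xi'_G$. There is an analytic map $\eta$ with $R^H(0,b)=R^{K'}(0,\eta(b))$, and analyticity in $x$ gives $H(x,b)=K'(x,\eta(b))$. Solving the reduced ODEs with initial value $\eta(b)$ proves (c) and (d). If $\phi^j$ is the flow of $\xi'_{G_j}$, repeated use of \eqref{reduction} shows that \eqref{series} is the Taylor series of $K'(x,\phi^h_{a^h}\circ\dots\circ\phi^1_{a^1}(\eta(b)))$. This proves (b) and the minimality.

We now deduce (a) from (c). Let $K$ and $\xi_G$ be the formal objects of Theorem \ref{theorem_formal}, and let $d=\ell+h$. Given bounded measurable functions $\chi_1,\dots,\chi_q:[0,1]\to\R^s$, put $c=\sum_{\nu}\tau_{\nu}\chi_{\nu}$. The equation $\dot Y=\sum_ic^i\xi_i(Y)$, with $Y(0)=(b,0)$, has a unique solution in formal power series of $(b,\tau)$. Iterating its integral form gives
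\begin{equation}\label{chen}
Y(t)=\sum_{k\geq0}\ \sum_{i_1,\dots,i_k}(\xi_{i_1}\cdots\xi_{i_k}y)(b,0)\int_{0<t_1<\dots<t_k<t}c^{i_1}(t_1)\cdots c^{i_k}(t_k)\,dt_1\cdots dt_k.
\end{equation}
Put $\psi_{\chi}(b,\tau)=Y(1)$. By the rank of $\psi_{\chi}$ we mean the rank of its Jacobian matrix over the fraction field of $\R[[b,\tau]]$.

\emph{Step 1: $\psi_{\chi}$ has rank $d$ for some polynomials $\chi_{\nu}$.} Let $\varphi^i$ be the formal flow of $\xi_i$. Step functions $\chi_{\nu}$ produce all the maps
$$\psi=\varphi^{i_q}_{\tau_q}\circ\dots\circ\varphi^{i_1}_{\tau_1}(b,0).$$
Choose one of maximal rank. The Jacobian matrix of $\varphi^i_{\tau_{q+1}}\circ\psi$ at $\tau_{q+1}=0$ is $(d\psi,\xi_i\circ\psi)$, so by maximality $\xi_i\circ\psi$ is in the column space of $d\psi$. Thus there are vector fields $\zeta_i$ in the variables $(b,\tau)$, with coefficients in the fraction field, such that $\zeta_i(f\circ\psi)=(\xi_if)\circ\psi$ for all $f\in\R[[y]]$. This relation passes to brackets, so the column space contains $\xi_G\circ\psi$ for every $G\in L$. The columns $\partial_{b^{\nu}}\psi$ and $\xi_{G_j}\circ\psi$ form the identity matrix at the origin. Hence $\psi$ has rank $d$, that is, some Taylor coefficient of some $d\times d$ minor is non-zero. By \eqref{chen} this coefficient depends continuously on $\chi$ in the $L^1$ norm. It remains non-zero when the step functions are replaced by nearby polynomials.

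\emph{Step 2: $K(x,\psi_{\chi})$ converges for all polynomials $\chi_{\nu}$.} Up to a linear substitution in $\tau$, it suffices to treat $c(t)=\sum_{j=0}^{P-1}\tau_jt^j$, with $\tau_j\in\R^s$. Write
$$K(x,Y(t))=\sum_{\gamma,k}Q_{\gamma k}(\tau)\,(x,b)^{\gamma}\,t^k.$$
By \eqref{chen}, $Q_{\gamma k}$ is a weighted homogeneous polynomial of degree $k$, where $\tau_j$ has weight $j+1$. For each fixed $\tau\in\R^{sP}$ this series is the unique formal solution of the Cauchy problem in (c), so it converges. Therefore the closed sets
$$\{\tau:\ |Q_{\gamma k}(\tau)|\leq C^{1+|\gamma|+k}\text{ for all }\gamma,k\},\qquad C=1,2,\dots,$$
cover $\R^{sP}$, and by Baire's theorem one of them contains a cube. The coefficients of a polynomial of degree at most $k$ are bounded by $C_0^k$ times its supremum on this cube, where $C_0$ depends only on the cube (expand in Chebyshev polynomials). So the coefficients of $Q_{\gamma k}$ are bounded by $C_1^{1+|\gamma|+k}$ for some $C_1\geq1$. A monomial $\tau^{\beta}$ occurs for only one value of $k$, and this value is at most $P|\beta|$. Setting $t=1$ therefore gives a convergent series in $(x,b,\tau)$.

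\emph{Step 3: conclusion.} We have found $\psi$ of rank $d$ such that $K(x,\psi)$ converges. Since $K$ is immersive, $d$ of the series $\partial_x^{\sigma}K^j(0,y)-\partial_x^{\sigma}K^j(0,0)$ form an invertible formal map $\kappa(y)$. Put $\tilde K(x,y)=K(x,\kappa^{-1}(y))$. The map $\kappa\circ\psi$ has rank $d$. It converges because, up to constants, its components are derivatives of $K(x,\psi)$ at $x=0$. Since $\tilde K(x,\kappa\circ\psi)=K(x,\psi)$, Theorem \ref{theorem_EH}, applied to the map $(x,\kappa\circ\psi)$, shows that $\tilde K$ converges. It is immersive and satisfies \eqref{reduction} with the vector fields $\kappa_*\xi_G$, so it defines an analytic constraint. Finally $H(x,b)=\tilde K(x,\kappa(b,0))$, and $\kappa(b,0)$ converges because $H$ does. This proves (a).

If (d) holds, use the $G_j$ in place of the $F_i$ and take the constant controls $c=\tau\in\R^h$. Then $d\psi$ is the identity at the origin, and Steps 2 and 3 apply with $P=1$.
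\end{proof}

Together with Proposition \ref{proposition_necessary} and Remark \ref{remark_single}, the theorem describes the union of all analytic constraints. A point $p$ belongs to it if and only if $r(p)$ is finite and, for all polynomials $c^i$, equation \eqref{eq} has an analytic solution with initial jet $p$.

\begin{corollary}\label{corollary_first}
Let $\cH$ be analytic and satisfy the rank condition at $p$. Near $p$, it lies in an analytic constraint of dimension $\dim\cH+h$ in each of the following cases:
\begin{itemize}
\item[(i)] all the $F_i$ have order at most one, whatever the orders of their brackets;
\item[(ii)] each $G_j$ either has order at most one or has an analytic characteristic flow.
\end{itemize}
\end{corollary}
\begin{proof}
In case (i) the Cauchy--Kovalevskaya theorem gives (c). In case (ii) we prove (b). Let $K_j$ be the restriction of \eqref{series} to $a^{j+1}=\dots=a^h=0$, so that $K_0=H$. It is the unique formal solution of $\partial_{a^j}K_j=G_j[K_j]$ with initial value $K_{j-1}$. Suppose that $K_{j-1}$ converges. If $G_j$ has order at most one, $K_j$ converges by the Cauchy--Kovalevskaya theorem.

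Otherwise let $\Phi_t$ be the analytic flow of $V_{G_j}-\sum_ig^iD_i$. Since it preserves $\cC$, for small $t$ it maps the lift of $K_{j-1}(\cdot,y)$ to the lift of a function $U(\cdot,y,t)$. By the inverse function theorem, $U$ is analytic in all its variables. Along a trajectory we have $u=U(x,y,t)$, $\dot x^i=-g^i$ and $\dot u=G_j-\sum_ig^iD_iu$. Hence $\partial_tU=G_j[U]$, and $K_j$ is the Taylor series of $U$.
\end{proof}

Case (ii) contains \cite[Theorem 5.7]{DM}, whose proof also uses the analyticity of the characteristic flows. For completeness we give the corresponding extension of \cite[Theorem 5.5]{DM}. The argument is that of the orbit theorem \cite{Sussmann}.

\begin{proposition}
Let the $F_i$ and $\cH$ be only smooth. Suppose that $L$ is finite dimensional, that the rank condition holds at $p$, and that each $G_j$ has a smooth characteristic flow $\Phi^j$. Then $\Psi(q,a)=\Phi^h_{a^h}\circ\dots\circ\Phi^1_{a^1}(q)$, with $(q,a)\in\cH\times\R^h$ near $(p,0)$, parametrizes a differential constraint.
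\end{proposition}
\begin{proof}
For $X\in L$ put $X_t=e^{-t\ad G_j}X$. Then
$$\partial_t\left(\Phi^{j*}_tV_{X_t}\right)=\Phi_t^{j*}\Big(\sum_iV_{X_t}(g^i)D_i\Big)\in\cC.$$
So each $\Phi^j$ preserves the distribution $\Delta_q=\cC_q+L(q)$. The image of $d\Psi$ and the space $\Delta_{\Psi(q,a)}$ are therefore both contained in $\Psi(\cdot,a)_*(T_q\cH+\Delta_q)$, which has dimension $\dim\cH+h$. Since $\Psi$ is an immersion near $(p,0)$, the image of $d\Psi$ is this whole space, and so it contains $\Delta_{\Psi(q,a)}$.
\end{proof}

\subsection{Constraints near a point of finite rank}

\begin{theorem}\label{theorem_closure}
Let $F_1,\dots,F_s$ be analytic. If $r(p)=h$ is finite, every neighborhood of $p$ meets an analytic differential constraint of dimension $m+h$. Consequently \eqref{closure} holds for all $d$, and the following statements are equivalent:
\begin{itemize}
\item[(i)] $r$ is finite at some point of $\jinf$;
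\item[(ii)] equation \eqref{eq} has a smooth differential constraint;
\item[(iii)] equation \eqref{eq} has an analytic differential constraint.
\end{itemize}
In this case the least dimension of a constraint, smooth or analytic, is $m+\min r$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{theorem_formal} to the formal series $H(x)$ defined by $p$. We obtain a formal solution of the finite analytic system
\begin{equation}\label{system}
F_i[K]=\sum_{j=1}^h\xi_i^j\,\partial_{y^j}K,\qquad \partial_{x^1}\xi_i^j=\dots=\partial_{x^m}\xi_i^j=0,
\end{equation}
in which both $K$ and the $\xi_i^j$ are regarded as unknown functions of $(x,y)$. Let $\Omega$ be an open neighborhood of $p$. The conditions that $R^K(x,y)\in\Omega$ and that $K$ is immersive at $(x,y)$ define an open subset of the jet space of \eqref{system}. It contains the jet of our formal solution. By Theorem \ref{theorem_approx} (see the Appendix), it also contains the jet of an analytic solution at some point $(x_1,y_1)$. Near this point the solution defines an analytic constraint of dimension $m+h$ which meets $\Omega$.

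The set $\{r\leq d\}$ is defined by the vanishing of minors, so it is closed. The remaining assertions follow from Proposition \ref{proposition_necessary}.
\end{proof}

\begin{remark}
The same proof applies to the series \eqref{series} of any smooth $\cH$ satisfying the rank condition. It gives analytic constraints $K(x,b,a)$ of dimension $\dim\cH+h$ such that the jet of a slice $K(\cdot,\cdot,a_1)$, at a suitable point, is arbitrarily close to the jet of $H$ at the origin.
\end{remark}

\subsection{Finite dimensional Lie algebras}

\begin{theorem}\label{theorem_generic}
If $\dim L=d$ is finite, there is a non-zero function $\Sigma\in\cA$ with the following property: for every $p$ with $\Sigma(p)\neq0$ and every $k$, some analytic constraint $\cK$ of dimension $m+d$ satisfies $\pi_k(p)\in\pi_k(\cK)$. If $L$ is infinite dimensional, the union of all smooth constraints is meagre in $\jinf$.
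\end{theorem}
\begin{proof}
If $G_1,\dots,G_q\in\cA^n$ are independent over $\R$, then some $q\times q$ minor of the components of the $V_{G_j}$ is non-zero. Indeed, in a counterexample with $q$ minimal, we would have $V_{G_q}=\sum_{j<q}\lambda^jV_{G_j}$ on an open set where the fields on the right are independent. Taking brackets with $D_i$ gives $D_i\lambda^j=0$, so the $\lambda^j$ are locally constant. Analytic continuation then contradicts the independence of the $G_j$. In particular, if $L$ is infinite dimensional, each closed set $\{r\leq d\}$ has empty interior. The last assertion follows from Proposition \ref{proposition_necessary}.

Now let $G_1,\dots,G_d$ be a basis of $L$, and let $\Sigma_0$ be a non-zero $d\times d$ minor as above. By Lie's third theorem, on a ball $B\subset\R^d$ there is an analytic frame $\zeta_1,\dots,\zeta_d$ with the same structure constants. Write $\partial_{y^j}=\sum_i\omega^i_j(y)\zeta_i$. The equations $G_i[K]=\zeta_i(K)$ become
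\begin{equation}\label{system2}
\partial_{y^j}K=\sum_i\omega_j^i(y)\,G_i[K].
\end{equation}
On $B\times\jinf$ the vector fields $\nabla_j=\sum_i\omega_j^i(\zeta_i+V_{G_i})$ commute with the total derivatives. They also commute with each other, because their brackets lie in the span of the $\zeta_i+V_{G_i}$ and have no component along $B$. For each derivative $v=\partial_x^{\sigma}\partial_y^{\beta}K^j$ put $\Theta_v=D^{\sigma}\nabla^{\beta}u^j$. Together with $z=(x,y)$, these analytic functions define a map $\Theta$ from $B\times\jinf$ to $\jinf(M\times B,N)$. It carries the $D_i$ and the $\nabla_j$ to the total derivatives, and its image satisfies \eqref{system2}.

Order the derivatives $v$ as in the Appendix. Recursively, call $v$ principal if the wedge product of $d\Theta_v$, of the differentials of $z$, and of the $d\Theta_{v'}$ with $v'<v$ parametric vanishes identically. Otherwise call it parametric. The differentials of $z$ and of finitely many parametric $\Theta_{v'}$ are thus independent on a dense open set. Let $v$ be principal. Near any point where this independence holds for the parametric $v'<v$, we have
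\begin{equation}\label{solved}
\Theta_v=\phi_v\big(z,(\Theta_{v'})_{v'<v,\ v'\text{ parametric}}\big),
\end{equation}
with $\phi_v$ analytic. Applying $D_i$ or $\nabla_j$ to \eqref{solved} shows that the derivatives of a principal $v$ are principal.

Let $k_0$ be associated with the set of principal derivatives as in the Appendix. Fix $k_1\geq2k_0$, not smaller than the order of \eqref{system2}. Take a non-zero maximal minor of the differentials of $z$ and of the parametric $\Theta_v$ with $|v|\leq k_1$. Choose $y_0$ such that its restriction $\Sigma_1$ to $y=y_0$ is non-zero, and put $\Sigma=\Sigma_0\Sigma_1$.

Suppose that $\Sigma(p)\neq0$, and let $P=\pi_{k_1}\Theta(y_0,p)$. The functions $f_v=v-\phi_v$, for principal $v$ with $|v|\leq k_1$, define a germ of submanifold $Y$ at $P$. Near $(y_0,p)$ the map $\pi_{k_1}\Theta$ is a submersion onto $Y$. So any function of order at most $k_1$ whose pull-back by $\Theta$ vanishes is zero on $Y$. This applies to the equations \eqref{system2}, and to the first total derivatives of the $f_v$ with $|v|<k_1$. The hypotheses of Theorem \ref{theorem_riquier} are therefore satisfied, and $\Theta(y_0,p)$ is a formal solution of $f_v=0$. We obtain analytic solutions $K$ of \eqref{system2} agreeing with $\Theta(y_0,p)$ up to any prescribed order. When this order is large, $K(\cdot,y_0)$ has the $k$-jet $\pi_k(p)$, and $K$ is immersive because $\Sigma_0(p)\neq0$.
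\end{proof}

\section{Examples}\label{section_examples}

\subsection{Equations in one space variable}

For $m=1$ the exceptional set can often be located explicitly. We write $u_k=D_x^ku$.

\begin{proposition}\label{proposition_one}
Let $m=1$, and let $L$ be finite dimensional, with all its elements of order at most $k$, where $k\geq1$. Suppose that the matrix $\partial F/\partial u_k$ is invertible at $p$ for some $F\in L$. Then $p$ lies on an analytic constraint if and only if the single equation $\partial_t(u)=F$ has an analytic solution with initial jet $p$. Moreover every finite jet of $p$ is attained by an analytic constraint.
\end{proposition}
\begin{proof}
Necessity is clear. Conversely, let $H$ be the analytic function with jet $p$ and let $G\in L$. The series $U=(e^{aV_G}e^{tV_F}u)[H]$ satisfies
$$\partial_tU=F[U],\qquad\partial_aU=(e^{-t\ad F}G)[U].$$
Put $w=(U,\dots,\partial_x^{k-1}U)$. The first equation can be written as $\partial_x^kU=\Xi(x,w,\partial_tU)$. Differentiating it, we express the derivatives $\partial_x^jU$ with $j\leq2k-1$ as analytic functions of $x,w,\partial_tw$. The second equation then gives an analytic first order system $\partial_aw=\Xi_1(x,t,w,\partial_tw)$. By hypothesis $w$ converges for $a=0$, so it converges by the Cauchy--Kovalevskaya theorem. Setting $t=0$ gives condition (d) of Theorem \ref{theorem_given}, which applies by Remark \ref{remark_single}.

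For the last assertion, take the formal solution of $\partial_t(u)=F$ with initial jet $p$, based at $x_0$. Truncate its data $w(x_0,t)$ at a high order, and solve $\partial_x^kU=\Xi$ by the Cauchy--Kovalevskaya theorem in the direction $x$. The initial jet of this analytic solution agrees with $p$ up to any prescribed order, and the first assertion applies to it.
\end{proof}

For instance, put $A=\partial_x$ and $B=x+\partial_x^2$, and consider
$$\partial_t(u)=c^1(t)A^2u+c^2(t)B^2u.$$
Since $[A,B]=1$, the algebra $L$ is isomorphic to $\mathfrak{sl}_2(\R)$, with basis $A^2u$, $(2BA+1)u$, $B^2u$. These elements have orders $2$, $3$ and $4$. By \cite[Theorem 4.3]{DM}, no non-zero element of $L$ has a characteristic flow. Nevertheless Proposition \ref{proposition_one} applies everywhere with $F=B^2u$, and every finite jet is attained by a constraint of dimension at most four.

\subsection{Two commuting heat equations}

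In Theorem \ref{theorem_given} it is not enough to solve the equations $\partial_t(u)=F_i$ separately. Take $M=\R^2$, with coordinates $x,z$, and
$$F_1=u_{xx},\qquad F_2=u_{zz},\qquad H=\sum_{k\geq0}\frac{(xz)^k}{\sqrt{k!}}.$$
The rank condition holds with $G_j=F_j$. The Cauchy--Schwarz inequality gives $|H|\leq\sqrt2\,e^{|xz|^2}$ on $\mathbb{C}^2$. Hence
$$U=\frac1{\sqrt{\pi}}\int_{\R}H(x+2\sqrt t\,\theta,z)\,e^{-\theta^2}d\theta$$
is holomorphic near the origin and even in $\sqrt t$. It is an analytic solution of $\partial_t(u)=F_1$ with initial value $H$, and by symmetry there is one for $F_2$. However, at $x=z=0$ the coefficient of $(a^1a^2)^k$ in \eqref{series} is $((2k)!)^{3/2}/(k!)^2\geq\sqrt{(2k)!}$. So no analytic constraint contains the jet of $H$ at the origin.

\subsection{A jump in the rank}

The constancy of the rank in \eqref{rank} cannot be dropped from Theorem \ref{theorem_given}. Take $s=1$, $F_1=u_x$ and $H=be^{x^2}$, so that (c) holds. The field $V_{F_1}$ is tangent to $\cH$ exactly where $b=0$. Suppose that a smooth constraint $\cK$ contains $\cH$ near $p=R^H(0,0)$. The field $\partial_x=D_x-V_{F_1}$ is tangent to $\cK$. So $\cK$ contains the jets at $x=0$ of $be^{(x+a)^2}$, for all small $a,b$. Differentiating at $b=0$, we find in $T_p\cK$ the jets of the functions $e^{(x+a)^2}$ for all small $a$. These are linearly independent, which is impossible.

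\subsection{An analytic equation without constraints over a point}

On $M=\R^3$, with coordinates $x,y,z$, consider the scalar equation with $s=1$ and
$$F_1=-u_x-x(y\partial_z-z\partial_y)^2u+e^y\cos z.$$
Here $r\leq1$ everywhere. We show that no smooth constraint has a point over the origin. Such a constraint would give a smooth solution $U$ of $\partial_t(u)=F_1$ near $0\in\R^4$. The function $w(x,y,z)=U(x,y,z,x)$ would then satisfy
$$w_x=-x\,\partial_{\theta}^2w+e^y\cos z,\qquad y+iz=\rho e^{i\theta}.$$
Fix small $\rho,\varepsilon>0$. For $k\geq1$, the Fourier coefficients of $w$ in $\theta$ satisfy $w_k'=k^2xw_k+\rho^k/(2\,k!)$. Multiplying by $e^{-k^2x^2/2}$ and integrating, we get
$$\frac{\rho^k}{2\,k!}\int_{-\varepsilon}^{\varepsilon}e^{-k^2x^2/2}dx\leq2e^{-k^2\varepsilon^2/2}\sup|w|.$$
The integral is at least $1/k$ when $k\geq1/\varepsilon$, so this fails for large $k$. Thus the base point must be allowed to move in Theorem \ref{theorem_closure}, and an exceptional set is needed in Theorem \ref{theorem_generic}.

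\subsection{A smooth system without constraints}

By Lewy's theorem \cite{Lewy}, there is $f\in C^{\infty}(\R^3,\mathbb{C})$ such that $w_x+iw_y-2i(x+iy)w_z=f$ has no smooth solution on any open set. Take $N=\mathbb{C}=\R^2$, $s=1$ and
$$F_1=f-u_x-iu_y+2i(x+iy)u_z.$$
A constraint would give a smooth solution $U$ of $\partial_t(u)=F_1$ near some point $(x_0,y_0,z_0,0)$. Then $w=U(x,y,z,x-x_0)$ would solve Lewy's equation. Hence there is no constraint, although $\dim L=1$. So Theorems \ref{theorem_closure} and \ref{theorem_generic} fail for smooth $F_i$.

\section{Appendix}

This section is independent of the results above, apart from the use of Artin's theorem. We consider systems for unknown functions $w^j$ of $z=(z_1,\dots,z_{\mu})$, and $J^k$ and $D_i$ now refer to these variables. The derivatives $v=w^j_{\sigma}$ have order $|v|=|\sigma|$, and we order them lexicographically by $(|\sigma|,j,\sigma_1,\dots,\sigma_{\mu})$. Each has finitely many predecessors, and $v'<v$ implies $D_iv'<D_iv$.

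Let $\Lambda$ be a set of derivatives which is stable under the $D_i$. Its elements are called \emph{principal} and the other derivatives \emph{parametric}. We put $\Lambda_k=\{v\in\Lambda:|v|\leq k\}$. By Dickson's lemma there is $k_0$ such that every principal derivative has the form $D^{\gamma}v$ with $v\in\Lambda_{k_0}$. The following is a version of Riquier's existence theorem \cite{Riquier,Ritt}, with the classical proof by majorants.

\begin{theorem}\label{theorem_riquier}
Let $k\geq2k_0$ and $P\in J^k$. For each $v\in\Lambda_k$ let $f_v$ be an analytic germ at $P$, of order at most $|v|$, with $f_v(P)=0$. Let $Y$ be the germ of their common zero set, and suppose that
\begin{itemize}
\item[(i)] $\partial_vf_v(P)\neq0$, and $\partial_{v'}f_v$ vanishes on $Y$ for $v'>v$;
\item[(ii)] $D_if_v$ vanishes on $Y$ for $|v|<k$.
\end{itemize}
Then the system $f_v=0$ has a formal solution with $k$-jet $P$. Every such solution agrees with a convergent one up to any prescribed order.
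\end{theorem}
\begin{proof}
By (i), $Y$ is a graph $v=\phi_v$, $v\in\Lambda_k$, over $z$ and the parametric derivatives. Differentiating $f_v|_Y=0$ and using induction on $v$, we see that $\phi_v$ does not depend on the parametric derivatives greater than $v$. For each $j\leq k$, the families $(f_v)_{v\in\Lambda_j}$ and $(v-\phi_v)_{v\in\Lambda_j}$ then generate the same ideal of germs on $J^j$. So we may assume that $f_v=v-\phi_v$.

For a principal $v$ with $|v|>k$, choose a representation $v=D_iv'$ with $v'$ principal, and define recursively $f_v=D_if_{v'}$. Each $f_v$ is equal to $v$ minus a function of $z$ and of lower derivatives. We work in the ring of polynomials in the derivatives of order greater than $k$, with analytic germs at $P$ as coefficients. Let $\mathcal{J}_v$ be the ideal generated by the $f_{v'}$ with $v'<v$. We prove by induction on $v$ that
\begin{equation}\label{passive}
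D_if_{v'}\equiv f_v\pmod{\mathcal{J}_v}\qquad\text{whenever }v'\in\Lambda\text{ and }v=D_iv'.
\end{equation}
If $|v|\leq k$, the difference involves only derivatives lower than $v$. Modulo $\mathcal{J}_v$ it is a function of $z$ and of parametric derivatives, and this function is zero by (ii).

If $|v|>k$, we have to compare two representations $v=D_iv'=D_jv''$. Let $v'$ and $v''$ be derivatives of $v_1,v_2\in\Lambda_{k_0}$ respectively. Since $|v|>2k_0$, we can write $v=D_av^*$, where $v^*$ is a derivative of both $v_1$ and $v_2$. If $a=i$, then $v'=v^*$. If $a\neq i$, then $v=D_iD_av^{\circ}$, where $v^{\circ}$ is a derivative of $v_1$ and so is principal. The induction hypothesis gives $D_i\mathcal{J}_{v'}+D_a\mathcal{J}_{v^*}\subset\mathcal{J}_v$, and hence
$$D_if_{v'}\equiv D_iD_af_{v^{\circ}}\equiv D_af_{v^*}\pmod{\mathcal{J}_v}.$$
In the same way $D_jf_{v''}\equiv D_af_{v^*}$, and \eqref{passive} follows.

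Thus the $f_v$ generate an ideal which is stable under the $D_i$, and the formal solutions with $k$-jet $P$ are their common zeros over $P$. The parametric derivatives of order greater than $k$ can be given arbitrary values, and each principal value is determined by the preceding ones. It remains to prove convergence when only finitely many parametric values are non-zero. Let $C$ bound these values and the coordinates of $P$, and assume that $P$ lies over $z=0$.

For a principal $v$ of order $k+1$, the equation $f_v=0$ reads
\begin{equation}\label{quasilinear}
v=\sum_{v'<v,\ |v'|=k+1}A_{vv'}\,v'+A_v,
\end{equation}
where the coefficients are analytic germs at $P$. Choose a linear function $\omega$ of $(j,\sigma)$ which is strictly increasing on the derivatives of order $k+1$. A rescaling of the $z_i$ and the $w^j$ divides each $v$ by $T^{\omega(v)}$, and multiplies $A_{vv'}(P)$ by $T^{\omega(v')-\omega(v)}$. Taking $T$ large and adjusting $C$, we may assume that $\sum_{v'}|A_{vv'}(P)|\leq1/2$.

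For a germ $A$ at $P$, form $\bar A(\tau,W)$ from its Taylor series by replacing the coefficients with their absolute values, each $z_i$ with $\tau$, and each $v-v(P)$ with $W$. Choose a convergent series $\alpha(\tau,W)$ which majorizes all the sums $\sum_{v'}\bar A_{vv'}$ and has $\alpha(0,0)=1/2$. Choose a convergent $\beta(\tau,W)$ which majorizes $C+W$ and all the $\bar A_v$. The ODE
$$W'=\alpha(\tau,W)W'+\beta(\tau,W),\qquad W(0)=0,$$
has an analytic solution with non-negative coefficients. Its derivatives $W_j=W^{(j)}(0)$ satisfy $C\leq W_1\leq W_2\leq\cdots$.

We show by induction on $v$ that the value of each $v$ with $|v|>k$ is bounded by $W_{|v|-k}$. This is clear if $v$ is parametric. Otherwise $v=D^{\gamma}v_0$, with $v_0$ principal of order $k+1$, and we apply $D^{\gamma}$ to equation \eqref{quasilinear} for $v_0$. On the right there appear derivatives $D^{\gamma'}v'$, with $\gamma'\leq\gamma$, all lower than $v$. Their values are bounded by $W_{|\gamma'|}$ if $|v'|\leq k$ and $\gamma'\neq0$, and by $W_{|\gamma'|+1}$ if $|v'|=k+1$. So the value of $v$ is bounded by the derivative $\partial_z^{\gamma}$ at $0$ of $\alpha W'+\beta$, where $\tau=\sum_iz_i$. This derivative is $W_{|\gamma|+1}$, as required. The formal solution therefore converges.
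\end{proof}

In the complex domain, results of the following kind are due to Ritt \cite{Ritt} for algebraic systems and to Malgrange \cite{Malgrange} for analytic ones. Since we need real solutions, we give a proof. It combines Ritt's method with Artin's theorem.

\begin{theorem}\label{theorem_approx}
Let $\hat w$ be a real formal solution at $z=0$ of a finite system of real analytic PDEs. Every neighborhood of its infinite jet contains the infinite jet, at some point $z_1$, of a real analytic solution.
\end{theorem}
\begin{proof}
Taking the derivatives which occur in the system as new unknowns, we may assume that the equations belong to $R=\mathcal{O}[v:|v|\geq1]$. Here $\mathcal{O}$ is the ring of analytic germs in $(z,w)$ at $(0,\hat w(0))$. Let $R_k$ and $R_v$ be the subrings generated over $\mathcal{O}$ by the derivatives of order at most $k$, and by those not greater than $v$, respectively. The ideal $I=\{g\in R:g[\hat w]=0\}$ is prime and stable under the $D_i$.

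For $g\in I$ let $\delta g=(dg)[\hat w]$, regarded as a vector over the fraction field of $\R[[z]]$. Then $\delta(ag)=a[\hat w]\,\delta g$ for $a\in R$. If $\partial_vg\in I$ for all $v$, then $\delta g=0$, because $D_ig\in I$.

Call $v$ principal if there is $f_v\in I\cap R_v$ such that
\begin{equation}\label{witness}
\partial_vf_v\notin I,\qquad\partial_{v'}f_v\in I\quad\text{for all }v'>v.
\end{equation}
In this case $\partial_{z_i}f_v+\sum_{v'\leq v}(\partial_{v'}f_v)D_iv'$ has the same properties for $D_iv$. So the set $\Lambda$ of principal derivatives is stable under the $D_i$.

\emph{Step 1: the $f_v$ can be chosen so that, for every $k$, the span of the $\delta f_v$ with $v\in\Lambda_k$ contains $\delta(I\cap R_k)$.} In order zero any choice works. Indeed, let $g\in I\cap\mathcal{O}$ with $\delta g\neq0$. The greatest $v$ with $\partial_vg\notin I$ is principal. Replacing $g$ with $(\partial_vf_v)g-(\partial_vg)f_v$ either lowers this $v$ or makes $\delta g$ vanish.

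Now let $|v|\geq1$, write $R_v=R'[v]$, where $R'$ is the ring of the predecessor of $v$, and put $I'=I\cap R'$. Note that $\delta(I'[v])$ lies in the span of $\delta I'$. If $I\cap R_v=I'[v]$, then $v$ is parametric and there is nothing to prove. Otherwise choose $f_v\in(I\cap R_v)\setminus I'[v]$ of least degree in $v$. This degree is positive, and by minimality the leading coefficient $a$ is not in $I$. Again by minimality $\partial_vf_v\notin I$, so \eqref{witness} holds. For $g\in I\cap R_v$, division gives $a^jg=Qf_v+\rho$ for some $j$, where $\rho\in I$ has smaller degree than $f_v$. Hence $\rho\in I'[v]$, and $\delta g$ lies in the span of $\delta f_v$ and $\delta I'$. Induction on $v$ completes this step.

\emph{Step 2: choice of a nearby point.} Fix $k\geq2k_0$ so large that the equations lie in $R_k$, and that the given neighborhood contains the preimage of a neighborhood $\Omega\subset J^k$ of the $k$-jet of $\hat w$. The ring $R_k$ is Noetherian, so $I\cap R_k$ has generators $g_1,\dots,g_q$. By \eqref{witness},
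$$S=\det(\partial_{v'}f_v)_{v,v'\in\Lambda_k}\notin I.$$
For each coordinate $t$ of $J^k$ which is not in $\Lambda_k$, Cramer's rule gives a vector field
$$X_t=S\,\partial_t+\sum_{v\in\Lambda_k}c_{tv}\,\partial_v,\qquad c_{tv}\in R_k,$$
which annihilates all the $f_v$ with $v\in\Lambda_k$. By Step 1, $X_tg_j\in I$. Thus the following finitely many functions are combinations of $g_1,\dots,g_q$: the equations of the system, the $X_tg_j$, the $f_v$ and the $\partial_{v'}f_v$ with $v\in\Lambda_k$ and $v'>v$, and the $D_if_v$ with $|v|<k$. After shrinking $\Omega$, all these identities hold on $\Omega$.

The derivatives of $\hat w$ of order at most $k$ form a formal solution $\hat Z(z)$ of the equations $g_j(z,Z)=0$, and $S(z,\hat Z(z))\neq0$. Theorem \ref{theorem_artin} gives a convergent real solution $Z(z)$ with $Z(0)=\hat Z(0)$ and $S(z,Z(z))\not\equiv0$. For a suitable small $z_1$, the point $P=(z_1,Z(z_1))$ lies in $\Omega$ and satisfies $g_j(P)=0$ for all $j$ and $S(P)\neq0$.

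\emph{Step 3: conclusion.} Near $P$, the set $Y=\{f_v=0,\ v\in\Lambda_k\}$ is a manifold, and the $X_t$ form a frame of its tangent bundle. Along their integral curves the vector $(g_1,\dots,g_q)$ satisfies a homogeneous linear ODE. Since it vanishes at $P$, it vanishes on $Y$ near $P$. All the functions listed in Step 2 then vanish on $Y$, and $\prod_v\partial_vf_v(P)=S(P)\neq0$. Theorem \ref{theorem_riquier} provides an analytic function with $k$-jet $P$ at $z_1$ whose $k$-jets lie in $Y$. It solves the given system.
\end{proof}

\end{document}
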